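\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hone}{\mathcal{H}^1}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Ecal}{\mathcal{E}^2(\nu,\Omega)}
\newcommand{\psitilde}{\tilde{\psi}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Sobolev approximation rate\\ of hybrid shearlet-wavelet frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
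Petersen and Raslan showed that the $N$-th largest $H^s(\Omega)$-coefficient of a function with cartoon-like derivatives in a hybrid shearlet-wavelet system is $O(N^{-3/2}\log^{3/2}N)$. We give a simpler proof. The chain rule replaces their recursion in the Fourier domain, and one of their two geometric counts of wavelets is no longer needed. The proof also covers the endpoint $\tau=1/3$ for the parameter that governs the width of the boundary strip, and this endpoint is sharp. A separate argument treats lower-order derivatives that are not cartoon-like, which the original statement allows but the original proof does not address.
\end{abstract}

\section{Introduction}

A representation system is useful for a class of functions when a few coefficients carry most of the information about each member of the class. For functions of two variables that jump across a curve, wavelets fall short in this respect, because too many of them meet the curve on each scale. Curvelets \cite{CD} and shearlets \cite{GL,KL} have elongated elements that can follow the curve, and they attain the best possible approximation rate up to a logarithmic factor. This paper concerns the version of that result for Sobolev norms on bounded domains.

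\subsection{Motivation: Adaptive frame methods}

Adaptive solvers for elliptic equations, based on wavelet bases \cite{CDD} or on frames \cite{Ste}, are designed to converge as fast as the best $N$-term approximation of the solution in the energy norm. If the data jump across a curve, then typically so does some derivative of the solution. One therefore wants to know how fast the $H^s(\Omega)$-coefficients of such a function decay.

\subsection{Anisotropic multiscale systems on bounded domains}

Grohs, Kutyniok, Ma, Petersen and Raslan \cite{GKMPR} built frames for $H^s(\Omega)$ from the shearlets supported in $\Omega$ and the wavelets near $\partial\Omega$. On scale $j$, wavelets are kept in a strip of width about $2^{-\tau j}$. They also obtained $L^2(\Omega)$-rates for cartoon-like functions. On the whole plane, $L^2$-rates for functions with cartoon-like derivatives are due to Petersen \cite{Pet}.

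The rate in $H^s(\Omega)$ is the main theorem of Petersen and Raslan \cite[Theorem 3.1]{PR}, and theirs is the only proof we know of. The theorem assumes that the shearlet systems generated by the derivatives of the generators are sparse for cartoon-like functions in $L^2$, and transfers this to the hybrid system in $H^s(\Omega)$ when $\tau>1/3$. For the shearlets, the proof passes to the Fourier domain, splits a multiplier into a main term and a remainder, and iterates on the remainder. For the wavelets, it proves $\ell^{2/3}$-summability by counting both the wavelets in the strip and those on the discontinuity curve.

\subsection{Our contribution}

We simplify both halves of this proof.
\begin{itemize}
\item A shearlet on scale $j$ is its generator composed with an affine map whose matrix has entries $O(2^j)$. The chain rule then gives the whole shearlet estimate in one line, with no Fourier transform and no iteration.
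\item The wavelets only need to satisfy a weak $\ell^{2/3}$ bound. For this, the total number of wavelets on a scale is good enough, so those in the strip need not be counted. The same relaxation admits $\tau=1/3$.
\end{itemize}
These two steps, together with the elementary Lemma~\ref{lem:count}, replace the entire proof in \cite{PR}. From that proof we keep the separation of shearlets from wavelets, the two bounds for a single wavelet coefficient, and the count of wavelets on the curve. That derivatives of shearlets again behave like shearlets is a familiar principle; compare the molecules of \cite{GK}.

Two points in the statement of \cite[Theorem 3.1]{PR} need care. First, it assumes only that the derivatives of order exactly $s$ are cartoon-like. Its proof treats those of lower order as cartoon-like too, in line with the opening of \cite[Section 3]{PR}. The second property does not follow from the first. We prove the theorem under the weaker assumption, and Proposition~\ref{prop:lower} supplies the additional case. Second, the proof in \cite{PR} explicitly takes the assumption of two vanishing moments to include the derivatives of the wavelets. We do the same. Subsection~\ref{sec:sharp} shows that the theorem would be false otherwise.

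\subsection{Outline}

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:rates} contains the theorem and its proof, the resulting $N$-term rate, the treatment of lower-order derivatives, and two examples on sharpness.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

We write $A\lesssim B$ or $A=O(B)$ for an inequality up to a constant. Constants may depend on the domain, the system and the function being analyzed, but not on $N$ or on the index of an element. The inner product of $L^2(\Omega)$ is $\langle\cdot,\cdot\rangle$, and
\[
\langle u,v\rangle_{H^s(\Omega)}=\sum_{|\ba|\le s}\langle D^\ba u,D^\ba v\rangle .
\]
The space $C^2_b(\R^2)$ consists of the $C^2$ functions whose derivatives up to order two are bounded, and $\Hone$ is one-dimensional Hausdorff measure.

Throughout, $\Omega\subset\R^2$ is a bounded, open, connected set whose boundary has finite length. By this we mean that $O(1/r)$ discs of radius $r\le1$ cover $\partial\Omega$. This holds for every finite union of rectifiable curves, and it is the property behind the count of wavelets in the strip in \cite{PR}.

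\subsection{Sequence spaces}

For a countable family $c$ of scalars, let $c^*_N$ be its $N$-th largest modulus. Let $X$ be the class of bounded families with
\[
c_N^*\lesssim N^{-3/2}\log^{3/2}N\qquad\text{for all }N\ge2 .
\]
Since $(c+d)^*_{2N-1}\le c^*_N+d^*_N$, this class is closed under finite sums and unions of families. It is also closed under decreasing the moduli and under changing finitely many entries. We use the following variant of a standard estimate from nonlinear approximation \cite{DeV}.

\begin{lemma}\label{lem:count}
Let $\alpha>0$, and let the entries of $c$ be grouped into scales $j\ge J_0$. If scale $j$ has $O(2^{\alpha j})$ nonzero entries, and their moduli sum to $O(2^{-\alpha j/2})$, then $c^*_N\lesssim N^{-3/2}$. In particular, $c\in X$.
\end{lemma}

\begin{proof}
For large $N$, choose $J$ with $2^{\alpha J}$ comparable to $N$ such that the scales $j\le J$ hold at most $N/2$ nonzero entries. If $c_N^*>0$, then at least half of the $N$ largest entries lie on later scales. Hence $\frac N2c^*_N\lesssim\sum_{j>J}2^{-\alpha j/2}\lesssim N^{-1/2}$.
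\end{proof}

\subsection{Function spaces}

\begin{definition}[\cite{GKMPR,PR}]
Let $\nu>0$. The class $\Ecal$ of \emph{cartoon-like functions} consists of the restrictions to $\Omega$ of functions $f_1+\chi_Bf_2$ with $f_1,f_2\in C^2_b(\R^2)$. Here $B$ is a star-shaped set bounded by a closed $C^2$ curve of curvature at most $\nu$, which meets $\partial\Omega$ transversely and in finitely many points.
\end{definition}

Transversality at $p$ means that $d(x,\partial\Omega)\gtrsim|x-p|$ for $x\in\partial B$ near $p$. For a $C^1$ boundary, this says that the two tangents differ. By compactness,
\begin{equation}\label{eq:trans}
\{x\in\partial B: d(x,\partial\Omega)\le\delta\}\ \text{ is contained in $O(1)$ arcs of length $O(\delta)$.}
\end{equation}

\subsection{Wavelet systems}

A \emph{boundary wavelet system} is a family $\Wcal=(\omega_\theta)_{\theta\in\Theta}\subset L^2(\Omega)$ with indices $\theta=(j,m,\upsilon)$. Here $j\ge J_0$, $m\in K_j\subset\Omega$ and $\upsilon\in\{0,1,2,3\}$, and $\upsilon=0$ occurs only for $j=J_0$. As in \cite{PR}, we assume that distinct points of $K_j$ have distance $\gtrsim2^{-j}$, and that for some $q>0$
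\[
\supp\omega_\theta\subset Q_\theta:=\{x\in\R^2:|x-m|<q2^{-j}\}.
\]
Thus scale $j$ has $O(2^{2j})$ wavelets, and any disc of radius $2^{-j}$ meets $O(1)$ of their discs $Q_\theta$. In \cite{PR}, $\Wcal$ is also required to give a frame for $H^s(\Omega)$ with a localized dual, and $q$ is the sum of the primal and dual support constants. We will not need this.

\subsection{Shearlet systems on \texorpdfstring{$\R^2$}{R2}}

Fix compactly supported generators $\phi,\psi,\psitilde\in H^s(\R^2)$ and sampling constants $c_1,c_2>0$. The cone-adapted shearlet system $(\psi_\lambda)_{\lambda\in\Lambda}$ has indices $\lambda=(j,k,m,\iota)$ with $\iota\in\{-1,0,1\}$ and $m\in\Z^2$. For $\iota=1$ we have $j\ge0$, $|k|\le2^{\lceil j/2\rceil}$ and
\begin{equation}\label{eq:shearlet}
\psi_\lambda(x)=2^{3j/4}\psi(M_\lambda x-z_\lambda),\qquad
M_\lambda=\begin{pmatrix}2^j&k2^{j/2}\\0&2^{j/2}\end{pmatrix},\qquad z_\lambda=(c_1m_1,c_2m_2).
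\end{equation}
For $\iota=-1$, the generator is $\psitilde$ and the two coordinates exchange roles. For $\iota=0$, we have $j=k=0$, $M_\lambda$ is the identity, and $\psi_\lambda=\phi(\cdot-c_1m)$. In all three cases, the entries of $2^{-j}M_\lambda$ have modulus at most $2$. We write $(D^\bb\psi)_\lambda$ for the elements of the system generated in the same way by $D^\bb\phi$, $D^\bb\psi$ and $D^\bb\psitilde$.

\subsection{Hybrid shearlet-wavelet systems on bounded domains}

\begin{definition}[\cite{GKMPR,PR}]
Let $t,\tau>0$, fix $q_{\mathrm{sh}}>0$, and put
\[
\Lambda_0=\{\lambda\in\Lambda:\supp\psi_\lambda\subset\Omega\},\qquad
\Theta_{t,\tau}=\{\theta\in\Theta: d(x,\partial\Omega)<q_{\mathrm{sh}}2^{-\tau(j-t)}\text{ for some }x\in Q_\theta\cap\Omega\}.
\]
The \emph{hybrid shearlet-wavelet system} $(\varphi_n)_{n\in\N}$ consists of the $\psi_\lambda$ with $\lambda\in\Lambda_0$ and the $\omega_\theta$ with $\theta\in\Theta_{t,\tau}$. The scale of $\varphi_n$ is denoted by $j_n$.
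\end{definition}

Only finitely many elements have $\iota=0$ or $\upsilon=0$, and each scale is finite. When proving membership in $X$, we may therefore ignore these elements and any fixed number of scales.

\section{Approximation rates}\label{sec:rates}

\subsection{Approximation rates for functions with cartoon-like derivatives}

The following statement contains \cite[Theorem 3.1]{PR}, where $\tau>1/3$ and (i) is assumed for all of $\Lambda$.

\begin{theorem}\label{thm:main}
Let $s\in\N$, $\nu,t>0$ and $\tau\ge1/3$. Assume that, for every $|\ba|\le s$:
\begin{itemize}
\item[(i)] $(\langle f,(D^\ba\psi)_\lambda\rangle)_{\lambda\in\Lambda_0}\in X$ for all $f\in\Ecal$;
\item[(ii)] $\|D^\ba\omega_\theta\|_\infty\lesssim2^{(|\ba|+1)j}$ for all $\theta\in\Theta$;
\item[(iii)] $D^\ba\omega_\theta$ has two vanishing moments if $\upsilon\neq0$, that is, it is orthogonal in $L^2(\Omega)$ to affine functions.
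\end{itemize}
Let $u\in H^s(\Omega)$ satisfy $D^\ba u\in\Ecal$ for all $|\ba|=s$. Then the $N$-th largest of the numbers $|\langle u,2^{-j_ns}\varphi_n\rangle_{H^s(\Omega)}|$, denoted by $\Xi_N(u)$, satisfies
\[
\Xi_N(u)\lesssim N^{-3/2}\log^{3/2}N\qquad\text{for all }N\ge2 .
\]
\end{theorem}

\begin{proof}
Put $T_\ba f=(\langle f,2^{-j_ns}D^\ba\varphi_n\rangle)_{n\in\N}$. The sequence in question is $\sum_{|\ba|\le s}T_\ba(D^\ba u)$, so it suffices to place each summand in $X$. We show that $T_\ba f\in X$ whenever $|\ba|\le s$ and $f=f_1+\chi_Bf_2$ is cartoon-like. If some $D^\ba u$ is not cartoon-like, then $|\ba|<s$, and Proposition~\ref{prop:lower} below covers that summand.

\medskip\noindent\emph{Shearlets.} The entries of $2^{-j}M_\lambda$ are bounded. By the chain rule, $2^{-j|\ba|}D^\ba\psi_\lambda$ is therefore a linear combination of the $(D^\bb\psi)_\lambda$ with $|\bb|=|\ba|$, and the coefficients are bounded uniformly in $\lambda$. Hence
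\begin{equation}\label{eq:chain}
|\langle f,2^{-js}D^\ba\psi_\lambda\rangle|\lesssim2^{-(s-|\ba|)j}\sum_{|\bb|=|\ba|}|\langle f,(D^\bb\psi)_\lambda\rangle| ,
\end{equation}
and the right-hand side belongs to $X$ by (i).

\medskip\noindent\emph{Wavelets.} The function $h_\theta=2^{-js}D^\ba\omega_\theta$ is supported in $Q_\theta$, and (ii) gives
\begin{equation}\label{eq:L1}
\|h_\theta\|_{L^1}\lesssim2^{-(1+s-|\ba|)j}\le2^{-j}.
\end{equation}
If $Q_\theta$ misses $\partial B$, then $f$ equals $f_1$ or $f_1+f_2$ on $Q_\theta\cap\Omega$, so it is affine there up to an error $O(2^{-2j})$. By (iii), $|\langle f,h_\theta\rangle|\lesssim2^{-3j}$. Scale $j$ has $O(2^{2j})$ wavelets in all, so Lemma~\ref{lem:count} applies with $\alpha=2$.

If $Q_\theta$ meets $\partial B$, we use only $|\langle f,h_\theta\rangle|\lesssim2^{-j}$. Since $\theta\in\Theta_{t,\tau}$, every point of $Q_\theta$ is within $O(2^{-j}+2^{-\tau j})=O(2^{-j/3})$ of $\partial\Omega$. By \eqref{eq:trans}, the part of $\partial B$ this close to $\partial\Omega$ is covered by $O(2^{2j/3})$ discs of radius $2^{-j}$. So there are $O(2^{2j/3})$ such wavelets on scale $j$, and Lemma~\ref{lem:count} applies with $\alpha=2/3$.
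\end{proof}

\begin{remark}
If $\omega_\theta\in H^s_0(\Omega)$, in particular if its support is a compact subset of $\Omega$, integration by parts reduces (iii) to the case $\ba=0$. The conditions with $\ba\ne0$ thus concern only the wavelets that touch the boundary.
\end{remark}

As in \cite{PR}, the decay of the coefficients gives an $N$-term rate.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, suppose that $(2^{-j_ns}\varphi_n)_{n\in\N}$ is a frame for $H^s(\Omega)$. Let $u_N$ be obtained from the expansion of $u$ in a dual frame by keeping the $N$ largest of the coefficients $\langle u,2^{-j_ns}\varphi_n\rangle_{H^s(\Omega)}$. Then $\|u-u_N\|_{H^s(\Omega)}^2\lesssim N^{-2}\log^3N$ for $N\ge2$.
\end{corollary}

\begin{proof}
Synthesis with the dual frame is bounded on $\ell^2$, so $\|u-u_N\|^2_{H^s(\Omega)}\lesssim\sum_{n>N}\Xi_n(u)^2\lesssim N^{-2}\log^3N$.
\end{proof}

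\subsection{Derivatives of lower order}

This subsection is not needed when all derivatives of order at most $s$ are cartoon-like, which is the case proved in \cite{PR}. That case does not exhaust the theorem. On the unit disc, $u=|x_1|+|x_2|$ has cartoon-like first derivatives. However, $u$ is singular along a cross, so it is not cartoon-like and (i) does not apply to it.

What helps is the spare factor $2^{-j}$ in \eqref{eq:chain} and \eqref{eq:L1}. We combine it with vanishing moments along lines, a standard tool for compactly supported shearlets \cite{KL,Pet}. Such moments are not among our hypotheses, so we deduce them from (i). We also quote two general facts.
\begin{itemize}
\item A linear map with closed graph from a Banach space to $\ell^p$, $0<p<1$, is bounded \cite[Theorem 2.15]{Rud}.
\item In a bounded planar domain with $\Hone(\partial\Omega)<\infty$, the infimum of the lengths of paths in $\Omega$ between any two given points is at most $\Hone(\partial\Omega)$ \cite[Theorem 1.1]{LPR}. We only need some uniform bound, which is elementary for Lipschitz domains.
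\end{itemize}

\begin{proposition}\label{prop:lower}
Under the assumptions of Theorem~\ref{thm:main}, $T_\ba(D^\ba u)\in X$ for all $|\ba|<s$.
\end{proposition}

\begin{proof}
By the bound on path lengths, a function on $\Omega$ with bounded weak gradient is bounded. Descending from order $s$, all derivatives of $u$ of order at most $s$ are therefore bounded. Let $g=D^\ba u$, extended by zero. Let $S$ be the union of $\partial\Omega$ and the curves $\partial B$ belonging to the derivatives of order $s$. Then $g$ is bounded, has bounded gradient in $\Omega$, and is $C^2$ with bounded second derivatives off $S$.

\medskip\noindent\emph{Wavelets.} Now \eqref{eq:L1} gives $\|h_\theta\|_{L^1}\lesssim2^{-2j}$. If $Q_\theta\subset\Omega$, then $g$ is constant on $Q_\theta$ up to $O(2^{-j})$, so $|\langle g,h_\theta\rangle|\lesssim2^{-3j}$ by (iii). The other discs meet $\partial\Omega$. There are $O(2^j)$ of them on scale $j$, each with $|\langle g,h_\theta\rangle|\lesssim2^{-2j}$. Lemma~\ref{lem:count} applies with $\alpha=2$ and $\alpha=1$, respectively.

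\medskip\noindent\emph{Shearlets.} By symmetry, consider only $\iota=1$. Fix $|\bb|<s$ and put $\eta=D^\bb\psi\in H^1(\R^2)$. As \eqref{eq:chain} holds for every $f\in L^2(\Omega)$, it suffices to show that $(2^{-j}\langle g,\eta_\lambda\rangle)_\lambda\in X$.

We first claim that $\mu_n(y_2):=\int y_1^n\eta(y_1,y_2)\,dy_1$ vanishes almost everywhere for $n=0,1$. Every $f\in C^2_b(\R^2)$ is cartoon-like on $\Omega$, and $X\subset\ell^{7/10}$. So (i) and the closed graph theorem give
\[
\|(\langle f,\eta_\lambda\rangle)_{\lambda\in\Lambda_0,\,\iota=1}\|_{\ell^{7/10}}\lesssim\|f\|_{C^2_b}.
\]
Fix $\xi\in\R$ and take $f=x_1^n\exp(2\pi i2^{j/2}\xi x_2)$, multiplied by a fixed cutoff equal to $1$ on $\Omega$. Then $\|f\|_{C^2_b}\lesssim2^j$. Treat $n=0$ first, so that $\mu_0=0$ is known when $n=1$. The substitution $y=M_\lambda x-z_\lambda$ shows that $|\langle f,\eta_\lambda\rangle|=2^{-(3/4+n)j}|\hat\mu_n(\xi)|$ for every $\lambda\in\Lambda_0$ on scale $j$. For large $j$ there are $\gtrsim2^{2j}$ of these, since $\Omega$ contains a disc. Hence $2^{20j/7}2^{-7j/4}|\hat\mu_n(\xi)|\lesssim2^j$. As $20/7>11/4$, letting $j\to\infty$ gives $\hat\mu_n(\xi)=0$, which proves the claim.

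Next, choose $R$ with $\supp\eta\subset[-R,R]^2$, and let $P_\lambda=M_\lambda^{-1}([-R,R]^2+z_\lambda)$. This parallelogram contains $\supp\eta_\lambda$. Its diameter is $O(2^{-j/2})$, and its horizontal sections have length $2R2^{-j}$. On almost every section, $\eta_\lambda$ has two vanishing moments by the claim. Its $L^1$-norm there is $O(2^{-j/4})$, because $\int|\eta(y_1,y_2)|\,dy_1\le\|D_2\eta\|_{L^1}$. The integral of $g\overline{\eta_\lambda}$ over a section is thus $O(2^{-j/4})$, and by Taylor's formula it is $O(2^{-9j/4})$ if the section misses $S$. The heights of the sections that meet $S$ form a projection of $S\cap P_\lambda$, so they have measure at most $\Hone(S\cap P_\lambda)$. Integrating over the height gives
\begin{equation}\label{eq:rows}
2^{-j}|\langle g,\eta_\lambda\rangle|\lesssim2^{-15j/4}+2^{-5j/4}\,\Hone(S\cap P_\lambda).
\end{equation}

On scale $j$, the $P_\lambda$ have area comparable to $2^{-3j/2}$, and each point lies in $O(1)$ of them for each $k$, hence in $O(2^{j/2})$ in all. Comparing areas, a disc of radius $2^{-j/2}$ meets $O(2^j)$ of them. So $O(2^{2j})$ of them meet $\Omega$, and $O(2^{3j/2})$ meet $S$. The first term in \eqref{eq:rows} therefore satisfies Lemma~\ref{lem:count} with $\alpha=2$. The second is nonzero for $O(2^{3j/2})$ indices and sums to $O(2^{-5j/4}2^{j/2}\Hone(S))=O(2^{-3j/4})$. It satisfies the lemma with $\alpha=3/2$.
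\end{proof}

\subsection{Sharpness of the assumptions on the wavelets}\label{sec:sharp}

We show that (iii) cannot be restricted to $\ba=0$, and that $1/3$ cannot be lowered. Let $\Omega=(0,1)^2$, $s=1$ and $z\in\{0,1/2\}$. Choose an even $v\in C_c^\infty(-1,1)$ with $v(0)=1$ and $\int_0^1v(y)\,dy=\int_0^1yv(y)\,dy=0$, and choose $w\in C_c^\infty(0,1)$ with $\int w=1$. On $\Omega$, put
\[
u(x)=\max\{x_1-z,0\},\qquad \omega_{j,n}(x)=2^jv(2^j(x_1-z))\,w(2^jx_2-n),\qquad j\ge\max\{2,J_0\},\ 0\le n<2^j .
\]
The first derivatives of $u$ are cartoon-like. Each $\omega_{j,n}$ satisfies (ii) and has two vanishing moments. Since $\langle u,\omega_{j,n}\rangle=0$ and $\langle D_1u,D_1\omega_{j,n}\rangle=-1$, we have
\[
\langle u,2^{-j}\omega_{j,n}\rangle_{H^1(\Omega)}=-2^{-j}.
\]
Add these functions to any wavelet system satisfying (ii) and (iii). To index them, pick new centers near their supports at distance $\gtrsim2^{-j}$ from each other and from $K_j$, repeat each function for $\upsilon=1,2,3$, and enlarge $q$ if necessary.
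\begin{itemize}
\item For $z=0$, condition (iii) holds for $\ba=0$, and all $2^j$ new functions on scale $j$ enter the hybrid system. So $\Xi_N(u)\gtrsim N^{-1}$ for infinitely many $N$, whatever $\tau$ is.
\item For $z=1/2$, the supports are compact in $\Omega$, so (iii) holds in full. If $\tau<1/3$, then $\gtrsim2^{(1-\tau)j}$ new functions on scale $j$ enter the hybrid system. So $\Xi_N(u)\gtrsim N^{-1/(1-\tau)}$ for infinitely many $N$, and $1/(1-\tau)<3/2$.
\end{itemize}
In both cases the conclusion of Theorem~\ref{thm:main} fails.

The frame assumption on $\Wcal$ in \cite{PR} does not exclude these examples. For $f\in H^1(\Omega)$, let $G$ be the Hardy--Littlewood maximal function of $|f|+|\nabla f|$, extended by zero. Then
\[
|\langle f,2^{-j}\omega_{j,n}\rangle_{H^1(\Omega)}|^2\lesssim\int_{E_{j,n}}G^2,\qquad
E_{j,n}=(z+2^{-j-1},z+2^{-j})\times(n2^{-j},(n+1)2^{-j}).
\]
The sets $E_{j,n}$ are disjoint, so the maximal inequality shows that $(2^{-j}\omega_{j,n})$ is a Bessel sequence in $H^1(\Omega)$. Adding it to a frame gives a frame, and a localized dual of the old frame, extended by zeros, is a localized dual of the new one.

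\end{document}
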